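\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\title[Quadratic monomial projections of Veronese varieties]
{Quadratic monomial projections of Veronese varieties: \\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_{n,d}$ be a set of monomials of degree $d$ in $n+1$ variables which includes every such monomial involving at most $\lceil \frac{n+2}{2} \rceil$ variables. Colarte-G\'omez, Mir\'o-Roig and Nicklasson proved that the algebra $\kk[\Omega_{n,d}]$ is quadratic. In this note, we give a short and self-contained proof of their theorem, valid over any field. It treats all values of $n$ at once, and it rests on one factorization lemma and one extremal choice.
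\end{abstract}

\maketitle

\section{Introduction}

A set $\Omega_{n,d}$ of monomials of degree $d$ in $R=\kk[x_0,\dots,x_n]$ parameterizes a projective toric variety $Y_{n,d}$, called a \emph{monomial projection} of the Veronese variety. Its homogeneous coordinate ring is the subalgebra $\kk[\Omega_{n,d}]$ of $R$. When no monomial is missing, this algebra is \emph{quadratic}, i.\,e.\ its ideal of relations is generated in degree two. It is natural to ask which monomials can be removed without losing this property.

A basic test case is the \emph{pinched Veronese algebra} $\PV(n,d,s)$, for which one keeps only the monomials involving at most $s$ variables. Caviglia \cite{C} showed that $\PV(2,3,2)$ is Koszul, and Conca, De Negri and Rossi \cite[Question 2.16]{CDR} asked which members of the family are quadratic or Koszul. The main theorem of Colarte-G\'omez, Mir\'o-Roig and Nicklasson \cite[Theorem 3.10]{CMN} says that $\kk[\Omega_{n,d}]$ is quadratic as soon as it contains $\PV(n,d,t)$, where $t=\lceil \frac{n+2}{2}\rceil$. Their proof, which is the only one we know of, first reduces to relations of degree three. It then handles $n=2$, $n=3$ and $n>3$ separately, the last of these by an iterated rewriting procedure with several layers of subcases.

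Our goal is to prove the same statement (Theorem \ref{thm:main}) without this case analysis. The tool is Lemma \ref{lem:split}, which splits a suitable monomial into two factors and leaves room in one of them for a power of an \emph{arbitrary} variable. Given a monomial $M$ of degree $3d$, we use quadratic relations to make one factor $m$ of $M$ lexicographically as large as possible. The lemma shows that either $m$ is the largest divisor of $M$ of degree $d$, or $M/m$ involves at most $t$ variables. In the second situation $M/m$ can be refactored freely, and the theorem follows quickly.

Several ingredients come from earlier work. Propositions \ref{prop:criterion} and \ref{prop:normal} are known, see \cite[Proposition 1.1]{BH} and \cite[Propositions 3.3 and 3.5]{CMN}. So is the reduction to degree three, see \cite[Proposition 1.2]{AR} and \cite[Proposition 3.7]{CMN}. We reprove each of them in a few lines. The ideas of collecting the variables of small exponent in one factor, and of refactoring a cofactor of small support, are present in \cite{CMN}. Vu \cite[Section 2]{V} uses a lexicographically extreme divisor, and common divisors as in Lemma \ref{lem:neighbour}, to study a projection that omits a single monomial. The proof of Lemma \ref{lem:split} is one step of the sliding window method of Shachnai and Tamir \cite{ST} for packing problems, see also \cite{GKKTZ}. None of the cited results is assumed below.

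\vspace{0.15cm}
The note has two further sections. Section \ref{sec:prelim} fixes the notation and translates quadratic generation into the connectedness of certain graphs. In Section \ref{sec:generators}, we prove the factorization lemma and deduce $2$-normality (Subsection \ref{subsec:normal}), and then we prove the theorem (Subsection \ref{subsec:main}).

\section{Notation and preliminaries}\label{sec:prelim}

We fix an arbitrary field $\kk$ and integers $n,d\ge 2$, and we write $\cM_{n,d}$ for the set of monomials of degree $d$ in $R=\kk[x_0,\dots,x_n]$. The \emph{support} $\supp(m)$ of a monomial $m$ is the set of variables dividing it.

Let $\Omega_{n,d}\subseteq\cM_{n,d}$ parameterize the monomial projection $Y_{n,d}$, and let $S=\kk[w_m \mid m\in\Omega_{n,d}]$ be a standard graded polynomial ring. The ideal $\I(Y_{n,d})$ is the kernel of the map $S\to R$ given by $w_m\mapsto m$, and $\A(Y_{n,d})=S/\I(Y_{n,d})\cong\kk[\Omega_{n,d}]$.

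A \emph{factorization} $F$ of a monomial $M$ of degree $kd$ is an expression $M=m_1\cdots m_k$ with all $m_i\in\Omega_{n,d}$. We put $w_F=w_{m_1}\cdots w_{m_k}$. Since the map $S\to R$ sends monomials to monomials, $\I(Y_{n,d})$ is spanned by the binomials $w_F-w_{F'}$, where $F$ and $F'$ are factorizations of the same monomial.

\begin{definition}
The graph $\Gamma_M$ has as vertices the elements of $\Omega_{n,d}$ that occur in some factorization of $M$. Two vertices are adjacent if they occur in a common factorization. We write $m\sim m'$ when $m$ and $m'$ lie in the same connected component.
\end{definition}

This graph is the $1$-skeleton of the squarefree divisor complex of Bruns and Herzog \cite{BH}.

\begin{proposition}\label{prop:criterion}
If $\Gamma_M$ is connected whenever $M$ is a product of at least three elements of $\Omega_{n,d}$, then $\A(Y_{n,d})$ is quadratic.
\end{proposition}

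\begin{proof}
Let $J$ be the ideal generated by the quadrics in $\I(Y_{n,d})$, and let $F,F'$ be factorizations of a monomial $M$ of degree $kd$. We show that $w_F-w_{F'}\in J$ by induction on $k$, the case $k\le2$ being clear. If $F$ and $F'$ share a factor $m$, apply the induction hypothesis to $M/m$ and multiply by $w_m$. In general, take a path in $\Gamma_M$ from a factor of $F$ to a factor of $F'$, and choose for each edge a factorization containing both ends. This gives a chain of factorizations from $F$ to $F'$ in which consecutive members share a factor.
\end{proof}

\section{Quadratic generators of monomial projections}\label{sec:generators}

For the rest of the note, we set
\[
t=\Big\lceil \frac{n+2}{2}\Big\rceil, \qquad \cP=\{m\in\cM_{n,d} \mid |\supp(m)|\le t\},
\]
and we assume that $\cP\subseteq\Omega_{n,d}\subseteq\cM_{n,d}$. We will use the inequalities
\[
2\le t\le 2t-2 \qquad\text{and}\qquad n\le 2t-2\le n+1 .
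\]

\subsection{Factorizations and 2-normality}\label{subsec:normal}

\begin{lemma}\label{lem:split}
Let $c$ be an integer with $0\le c\le\lceil 2d/t\rceil$, and let $v$ be a monomial of degree $2d-c$ with $|\supp(v)|\le 2t-2$. Then $v=ur$ for monomials $u,r$ such that $r\in\cP$ and $x_i^c\,u\in\cP$ for every $i=0,\dots,n$.
\end{lemma}

\begin{proof}
Write $v=y_1^{a_1}\cdots y_{2t-2}^{a_{2t-2}}$, where the $y_j$ are distinct variables of $R$ and $0\le a_1\le\dots\le a_{2t-2}$. The first $t-1$ exponents add up to at most $\deg(v)/2\le d$. Since $tc<2d+t$, the last $t$ exponents add up to at least
\[
\frac{t(2d-c)}{2t-2}\;>\;d-\frac{t}{2t-2}\;\ge\; d-1,
\]
hence to at least $d$. So there is a least $\ell\ge1$ with $a_\ell+\dots+a_{\ell+t-1}\ge d$. The number $b=a_\ell+\dots+a_{\ell+t-2}$ is at most $d$, by the first estimate if $\ell=1$ and by the minimality of $\ell$ otherwise. Therefore
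\[
r=y_\ell^{a_\ell}\cdots y_{\ell+t-2}^{a_{\ell+t-2}}\;y_{\ell+t-1}^{\,d-b}
\]
is an element of $\cP$ dividing $v$. The quotient $u=v/r$ has degree $d-c$ and involves none of $y_\ell,\dots,y_{\ell+t-2}$. Thus $|\supp(u)|\le t-1$, and $x_i^c\,u\in\cP$ for every $i$.
\end{proof}

As a first application, we recover the fact that $\cP$ spans a \emph{$2$-normal} subspace of $R_d$, i.\,e.\ $\kk[\cP]_2=R_{2d}$.

\begin{proposition}\label{prop:normal}
Let $M\in R$ be a monomial.
\begin{enumerate}[(i)]
\item If $\deg(M)\ge 2d$, then $M$ is divisible by an element of $\cP$.
\item If $\deg(M)=kd$ with $k\ge2$, then $M$ is a product of $k$ elements of $\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are fewer than $2t$ variables, so the $t$ largest exponents of $M$ add up to at least $\deg(M)/2\ge d$.

(ii) By (i) and induction, we may assume $k=2$. Let $c\ge0$ be the smallest of the $n+1$ exponents of $M$, say that of $x_i$, and write $M=x_i^c\,v$. Then $c\le 2d/(n+1)\le 2d/t$ and $|\supp(v)|\le n\le 2t-2$. Lemma \ref{lem:split} gives $M=(x_i^c\,u)\,r$ with both factors in $\cP$.
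\end{proof}

\subsection{Connectedness and the main theorem}\label{subsec:main}

There are two situations in which a common divisor is enough to join two vertices.

\begin{lemma}\label{lem:neighbour}
Let $M$ be a monomial of degree $kd$, and let $m,m'$ be vertices of $\Gamma_M$. Then $m\sim m'$ in each of the following cases:
\begin{enumerate}[(a)]
\item $k\ge4$,
\item $k=3$, $|\supp(M/m)|\le t$ and $|\supp(M/m')|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $M/\lcm(m,m')$ divides both $M/m$ and $M/m'$, and its degree is at least $(k-2)d$. It has a divisor $r\in\cP$, and the monomials $M/(mr)$ and $M/(m'r)$, of degree $(k-2)d$, are products of elements of $\cP$. Indeed, in case (a) these assertions follow from Proposition \ref{prop:normal}, and in case (b) every divisor of degree $d$ of $M/m$ or of $M/m'$ lies in $\cP$. Hence $m\sim r\sim m'$.
\end{proof}

We can now prove \cite[Theorem 3.10]{CMN}.

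\begin{theorem}\label{thm:main}
Let $n,d\ge2$, and suppose that $\Omega_{n,d}\subseteq\cM_{n,d}$ contains every $m\in\cM_{n,d}$ with $|\supp(m)|\le\lceil\frac{n+2}{2}\rceil$. Then $\A(Y_{n,d})\cong\kk[\Omega_{n,d}]$ is quadratic. In particular, $\PV(n,d,s)$ is quadratic for all $s\ge\lceil\frac{n+2}{2}\rceil$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion} and Lemma \ref{lem:neighbour}(a), it suffices to show that $\Gamma_M$ is connected when $M=x_0^{d_0}\cdots x_n^{d_n}$ has degree $3d$. The set $\cP$ is invariant under permutations of the variables, so we may assume $d_0\le\dots\le d_n$. We order monomials lexicographically with $x_0>\dots>x_n$, and we let $m^*$ be the largest divisor of $M$ of degree $d$. Thus $m^*$ takes as many copies of $x_0$ as possible, then as many copies of $x_1$ as possible, and so on. It need not lie in $\Omega_{n,d}$.

Every component of $\Gamma_M$ meets $\cP$, by Proposition \ref{prop:normal}(ii) applied to the quotient of $M$ by one of its vertices. We call the largest element of $\cP$ in a component its \emph{leader}. Let $m$ be a leader.

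\vskip 2mm
\noindent{\bf Claim 1.} $|\supp(M/m)|\le 2t-2$.
\vskip 1mm

Otherwise $n+1=2t-1$, and every variable divides $M/m$. By Proposition \ref{prop:normal}(ii), we can write $M=m\,m_2m_3$ with $m_2,m_3\in\cP$ and $x_0\mid m_2$. Put $m\,m_2=x_0^c\,v$ with $x_0\nmid v$. Then $|\supp(v)|\le 2t-2$ and, as $t\ge2$,
\[
c\le d_0\le\frac{3d}{2t-1}\le\frac{2d}{t}.
\]
Lemma \ref{lem:split} gives $M=(x_0^c\,u)\,r\,m_3$ with all three factors in $\cP$. So $x_0^c\,u\sim m_3\sim m$. But $x_0^c\,u>m$ because $x_0\mid m_2$, and this contradicts that $m$ is a leader.

\vskip 2mm
\noindent{\bf Claim 2.} If $m\ne m^*$, then $|\supp(M/m)|\le t$ and $|\supp(M/m^*)|\le t$.
\vskip 1mm

Let $j$ be the largest index with $x_j\mid m$. Since $m\neq m^*$, some variable $x_i$ with $i<j$ divides $M/m$. Consider any such $x_i$. By Claim 1, we can apply Lemma \ref{lem:split} with $c=1$ to write $M/(m\,x_i)=ur$, where $r$, $x_iu$ and $x_ju$ lie in $\cP$. We obtain
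\begin{equation}\label{eq:exchange}
M=m\cdot(x_iu)\cdot r=\Big(\frac{x_i}{x_j}\,m\Big)\cdot(x_ju)\cdot r .
\end{equation}
If $\frac{x_i}{x_j}m$ were in $\cP$, we would have $\frac{x_i}{x_j}m\sim r\sim m$ and $\frac{x_i}{x_j}m>m$, which is impossible for a leader. Hence $\frac{x_i}{x_j}m$ involves more than $t$ variables. This forces $|\supp(m)|=t$ and $x_i\nmid m$.

As this holds for every $i<j$ with $x_i\mid M/m$, none of the $t-1$ variables in $\supp(m)\setminus\{x_j\}$ divides $M/m$. Their exponents in $M$ therefore add up to at most $d$. It follows that $d_0+\dots+d_{t-2}\le d$, so none of $x_0,\dots,x_{t-2}$ divides $M/m^*$. Thus each of $M/m$ and $M/m^*$ involves at most $(n+1)-(t-1)\le t$ variables, which proves Claim 2.

\vskip 2mm
Finally, suppose that $m$ and $m'$ are the leaders of two different components. One of them differs from $m^*$, say $m$, so $|\supp(M/m)|\le t$. We also have $|\supp(M/m')|\le t$, by Claim 2 applied to $m$ if $m'=m^*$ and to $m'$ otherwise. Lemma \ref{lem:neighbour}(b) now gives $m\sim m'$, a contradiction.
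\end{proof}

We close with an example in which the exchange (\ref{eq:exchange}) is blocked and Lemma \ref{lem:neighbour}(b) takes over.

\begin{example}
Let $n=2$, $d=4$ and $\Omega_{2,4}=\cP$, so that $t=2$. For $M=x_0^2x_1^3x_2^7$ we have $m^*=x_0^2x_1^2$. Consider the factorizations
\[
M=(x_0x_2^3)(x_0x_2^3)(x_1^3x_2)=(x_0^2x_2^2)(x_2^4)(x_1^3x_2)=(x_0^2x_1^2)(x_2^4)(x_1x_2^3).
\]
The first step is the one in Claim 1. It collects $x_0$ in the factor $m=x_0^2x_2^2$. We cannot enlarge $m$ by (\ref{eq:exchange}), since $x_0^2x_1x_2\notin\cP$. However, $M/m=x_1^3x_2^5$ and $M/m^*=x_1x_2^7$ involve only two variables each, and their common divisor $x_2^4$ provides the second step.
\end{example}

\end{document}
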